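\documentclass[aps,preprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{\langle}
\newcommand{\ke}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}

\begin{document}

\title{Two-sided bounds on the nonlocal term in the OPE of the stress tensor and surface operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a conformal defect of general shape, the stress tensor has divergent terms that the local geometry does not determine. The universal one is measured by the norm $C_D$ of the displacement operator. We show that $C_D$ is bounded above and below by the coefficient $h$ of the leading, local term. For a unitary defect of any dimension $p$ and codimension $q\ge2$ in $d=p+q$ dimensions, the averaged null energy condition gives $\frac{d(q-1)}{q(d-1)}\le C_D/C_*\le\frac dq$, where $C_*$ is an explicit multiple of $h$. The bounds are optimal when $q=p+2$. They constrain the shape dependence of R\'enyi entropy, the Weyl anomalies of surface defects and the Bremsstrahlung function.
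\end{abstract}
\maketitle

\section{Introduction}

Ward identities tie the singular terms in the OPE of the stress tensor to the way an operator responds to being moved. For a local primary operator, the leading terms are fixed by its dimension and spin. An extended operator can also be bent, and the singular terms then depend on its shape. The leading one is controlled by a single number $h$ \cite{Kapustin}. It is natural to ask how much $h$ tells us about the others.

Huang, Hung and Lin \cite{HHL} argued that the divergent terms cannot all be built from the local geometry of the operator. They checked this holographically for the entanglement twist operator in $d=3$, and suggested that the effect is special to odd dimensions. The framework of defect CFT \cite{Billo,BMMS} later identified the source of the nonlocality. The OPE contains the displacement operator $D_i$, whose expectation value depends on the whole shape through a kernel of strength $C_D$. The correlator $\br TD\ke$ is fixed by $h$ and $C_D$, but it does not relate them.

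A relation between the two has been sought repeatedly. The candidate is $C_D=C_*$, with
\be\label{Cstar}
C_*=\frac{(p+2)(d-1)S_q}{(q-1)J}\,h,\qquad
S_q=\frac{2\pi^{q/2}}{\Gamma(\frac q2)},\qquad
J=\frac{\pi^{(p+1)/2}}{2^p\,\Gamma(\frac{p+1}2)} .
\ee
Bianchi and Lemos \cite{BL} proposed it for sufficiently supersymmetric defects, and it was proved for classes of these in \cite{BLM,BL}. It was also conjectured for R\'enyi twist operators \cite{LMS,BMW,BMMS}. There it holds as the index tends to one \cite{FLP}, but fails holographically at other values \cite{Dong,BCDGMM}. For a general defect, reflection positivity gives $C_D\ge0$, and an energy condition on null lines skew to the defect gives $h\ge0$ \cite{JORR}. Beyond these signs, $h$ and $C_D$ have been regarded as independent data.

In this paper we show, under the assumptions listed in section \ref{setting}, that
\be\label{main}
\frac{d(q-1)}{q(d-1)}\,C_*\;\le\;C_D\;\le\;\frac dq\,C_*
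\ee
for every $p\ge1$ and $q\ge2$. The nonlocality of \cite{HHL} thus becomes a quantitative statement, valid in even and odd dimensions and without holography. The nonlocal term can be made neither small nor large compared with the leading one.

Our strategy is that of the conformal collider \cite{HM}, which has been applied to two-dimensional interfaces in \cite{MPR}. We excite the defect with $D_i$ and measure the energy that flows in each transverse direction. This involves $\br TDD\ke$, an unknown function of a cross-ratio. The main step is to show that a certain positive superposition of light-ray integrals of this function is fixed by the Ward identities of the broken conformal generators. Such identities were applied to $\br TDD\ke$ for replica defects in \cite{BCFLS}, and to correlators of defect operators in \cite{GSZ,GPV}. The idea of writing a quantity fixed by Ward identities as an averaged null energy follows \cite{HartmanMathys}. A different inequality, between two anomaly coefficients of three-dimensional boundaries, was obtained recently in \cite{DSW}.

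In section \ref{ope} we construct the stress tensor near a deformed defect and isolate its nonlocal part. Section \ref{bounds} derives (\ref{main}) and lists its consequences. In section \ref{checks} we test the result against energy conservation, free fields and the holographic computation of \cite{HHL}. We conclude in section \ref{conclusion}. Some elementary identities are collected in the appendix.

\section{Ward identities and the OPE}\label{ope}

\subsection{Setting and assumptions}\label{setting}

We work in Euclidean space, with coordinates $x^a$ along a flat defect and $y^i$ transverse to it. Let $r=|y|$, $n=y/r$ and $\Pi_{ij}=\delta_{ij}-n_in_j$, with the other components of $\Pi$ equal to zero. The numbers $h$ and $C_D$ are defined by
\be\label{onept}
\br T_{\mu\nu}\ke=\frac{A\,\Pi_{\mu\nu}-h\,\delta_{\mu\nu}}{r^d},\qquad
A\equiv\frac{d\,h}{q-1},\qquad
\br D_i(x)D_j(0)\ke=\frac{C_D\,\delta_{ij}}{|x|^{2p+2}} .
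\ee
Moving the defect to $y=f(x)$ changes correlators by $-\int f^i\br D_i\cdots\ke$. The Ward identity $\p^\mu T_{\mu i}=\delta_\Sigma D_i$ says that $D_i$ is the flux of transverse momentum through a shrinking tube around the defect $\Sigma$.

The complement of the flat defect is Weyl equivalent to $H^{p+1}\times S^{q-1}$, which continues to $\mathrm{AdS}_{p+1}\times S^{q-1}$. We make three assumptions.
\begin{enumerate}
\item[(i)] The defect is reflection positive, and preserves $SO(p+1,1)\times SO(q)$ when flat. Normalized bulk correlators depend smoothly and conformally covariantly on its shape.
\item[(ii)] The product $D\times D$, contact terms included, has an OPE in conformal families of defect operators, with finitely many below any given dimension. No spin-two primary has dimension $p$, so the defect has no stress tensor of its own.
\item[(iii)] The averaged null energy condition (ANEC), $\int d\lambda\,\br T_{kk}\ke\ge0$, holds on complete null geodesics of $\mathrm{AdS}_{p+1}$ at a fixed point of $S^{q-1}$.
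\end{enumerate}
For $p\ge2$ the geodesics in (iii) are equivalent to null lines parallel to the defect. For $p=1$ they are generators of null infinity. On these lines the ANEC is obtained from monotonicity of relative entropy \cite{FLPW}; see \cite{CST} for the modular Hamiltonian in the presence of a defect and \cite{Rosso} for AdS and $\mathrm{AdS}_2\times S^{d-2}$. We take it as an input, and use it in a single state.

We do not assume parity. A reflection maps a defect to another one that satisfies (i)--(iii) with the same $h$ and $C_D$. All our equations and inequalities are linear in the correlators, so we may average over reflections and discard structures containing Levi-Civita tensors.

A broken conformal generator $\xi$ changes the profile $f$ by $f_\xi+O(f^2)$, where $f_\xi$ is the transverse component of $\xi$ at $y=0$. There is no term linear in $f$, because $\xi$ is odd under $y\to-y$. Expanding the covariance of $\br T\ke$ to zeroth and first order in $f$ gives
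\begin{align}
\int d^px_1\,f_\xi^j(x_1)\,\br T\,D_j(x_1)\ke&=\delta_\xi\br T\ke,\label{ward1}\\
\int d^px_1\,f_\xi^j(x_1)\,\br T\,D_j(x_1)D_i(x_2)\ke&=\delta_\xi\br T\,D_i(x_2)\ke .\label{ward2}
\end{align}
Here $\delta_\xi$ is the conformal variation of $T$ alone. The three-point function is the second shape derivative of $\br T\ke$, and so is a distribution in $x_1,x_2$.

\subsection{Constructing the stress tensor near a deformed defect}

The results of this subsection are equivalent to those of \cite{Billo}. We derive them in the form needed below. Contract $T$ with a null vector $z$, and write $z_\perp=\Pi z$ and $z_r=z\cdot n$. Symmetry allows three structures,
\be\label{TD}
\br T_{zz}(x,y)D_i(0)\ke=\frac{b_1n_i\zeta^2+b_2n_iz_\perp^2+b_3z_{\perp i}\,\zeta}{r^{q-1}(x^2+r^2)^{p+1}},\qquad \zeta=z\cdot\nu ,
\ee
where $\nu$ is the unit vector
\be
\nu_a=-\frac{2r\,x_a}{x^2+r^2},\qquad \nu_i=\frac{x^2-r^2}{x^2+r^2}\,n_i .
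\ee
We impose (\ref{ward1}) for a translation. The averages (\ref{averages}) give
\be
J\Big[\Big(b_2-\frac{b_1}{p+1}\Big)n_iz_\perp^2-\frac{b_3}{p+1}z_{\perp i}z_r\Big]
=-dA\,n_iz_\perp^2-2A\,z_{\perp i}z_r .
\ee
One parameter remains, which we call $\kappa$:
\be\label{bs}
Jb_1=(p+1)(p+2)\kappa,\qquad Jb_2=(p+2)\kappa-dA,\qquad Jb_3=2(p+1)A .
\ee

As $r\to0$ at fixed $x\ne0$ we have $\nu\to n$. The correlator then behaves as $\CN_{\mu\nu,i}\,r^{1-q}|x|^{-2p-2}$, with
\begin{align}
J\CN_{\mu\nu,i}={}&n_i\Big\{\big[(q-1)A-(p+2)\kappa\big]\delta^\parallel_{\mu\nu}+\big[(q-1)A+p(p+2)\kappa\big]n_\mu n_\nu\Big\}\nonumber\\
&+(p+1)A\big(n_\mu\Pi_{\nu i}+n_\nu\Pi_{\mu i}-n_i\Pi_{\mu\nu}\big),\label{N}
\end{align}
where $\delta^\parallel$ is the projector along the defect. The flux through the tube must reproduce $\br DD\ke$, so $\int d\Omega\,n^\mu\CN_{\mu j,i}=C_D\delta_{ij}$. This gives
\be\label{CD}
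C_D=\frac{(p+2)S_q}{qJ}\big[(q-1)A+p\,\kappa\big].
\ee
The value $\kappa=A/d$ corresponds to $C_D=C_*$.

\subsection{Local and nonlocal terms}

For $p\ge2$, $\kappa$ is itself a local OPE coefficient. Take $f^i=\frac12K^i_{ab}x^ax^b$ with $K^i_{ab}$ traceless. At $x=0$, equations (\ref{TD}) and (\ref{averages}) give
\be\label{local}
\delta\br T_{ab}\ke=-\kappa\,\frac{n_iK^i_{ab}}{r^{d-1}} .
\ee
In codimension two, $\kappa$ agrees with the coefficient $B_4$ of \cite{BCDGMM}.

Now let $f$ vanish in a neighbourhood of $x$. No local geometric quantity at $x$ changes, and yet
\be\label{nonlocal}
\delta\br T_{\mu\nu}(x,y)\ke=-\frac{\CN_{\mu\nu,i}}{r^{q-1}}\int d^px'\,\frac{f^i(x')}{|x-x'|^{2p+2}}+O(r^{2-q}).
\ee
This is a nonlocal divergent term, present in every dimension.

The same conclusion holds around any smooth shape $\Sigma$. Deform $\Sigma$ outside a patch $U$. If all divergent terms over $U$ were local, $\delta\br T\ke$ would stay bounded there, and its flux through a shrinking tube would vanish. The connected correlator $\br D(x)D(x')\ke_\Sigma$ would then vanish at separated points. At short distance, however, it approaches the flat result in (\ref{onept}). The divergent terms are therefore nonlocal whenever $C_D\ne0$, and $C_D$ measures the momentum flux that the nonlocal part carries. Other defect primaries of dimension below $d$ may add further, theory-dependent divergences.

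So far $\kappa$ is arbitrary. We now show that $0\le\kappa\le A$.

\section{Bounding the OPE coefficients}\label{bounds}

\subsection{Null energy in the displacement state}

We pass to $H^{p+1}\times S^{q-1}$, with orthonormal indices $M,N$ on the first factor. In global coordinates its metric is
\be
ds^2=(1+R^2)d\tau^2+\frac{dR^2}{1+R^2}+R^2d\Omega_{p-1}^2,\qquad R=|\vec R|,\quad \vec R\in\mathbb R^p .
\ee
Fix a real unit vector $\epsilon$ and write $D=\epsilon^iD_i$. Inserting $D$ at $\tau=\pm\infty$ prepares a primary state of energy $p+1$, with $\br D|D\ke=C_D$. At a fixed point $n$ of the sphere,
\be\label{state}
\br D|T_{MN}|D\ke=\alpha(R)\,e_Me_N+\beta(R)\,u_Mu_N+\text{trace},
\ee
where $e$ and $u$ are the unit vectors along $\tau$ and $R$. A mixed term would be odd under exchange of the two identical operators. The disconnected part and the Weyl anomaly contribute only to the trace, which will play no role.

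Since (\ref{state}) is independent of $\tau$, it continues directly to $\tau=it$. The affinely parametrized null geodesics are
\be
\vec R=\vec L+\lambda\hat k,\qquad \frac{dt}{d\lambda}=\frac{\sqrt{1+L^2}}{1+R^2},\qquad \vec L\cdot\hat k=0,
\ee
with $\hat k$ a unit vector. On them
\be\label{Tkk}
\br D|T_{kk}|D\ke=\frac{\beta\,(1-L^2/R^2)-\alpha\,(1+L^2)}{1+R^2}.
\ee
We superpose the geodesics with a given $\hat k$ and define
\be\label{Fdef}
\CF(n)=\int d^{p-1}L\int d\lambda\,\br D|T_{kk}|D\ke\;\ge\;0 .
\ee
The inequality is assumption (iii). For $p=1$ there is only $L=0$.

Suppose for the moment that the double integral converges absolutely; section \ref{contact} removes this restriction. The measure is then $d^pR$, and the angular average of $L^2$ is $R^2(p-1)/p$. Setting $s^2=1/(1+R^2)$ we find
\be\label{FR}
\CF=\frac1p\int d^pR\,\big[\beta s^2-\alpha\,(p-1+s^2)\big].
\ee

\subsection{From light rays to an integral over the defect}

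The same correlator can be viewed with $T$ at the centre of the hyperbolic ball and the two displacement operators at points $m_1,m_2$ of the unit sphere $S^p$. If $\theta$ is the angle between them, then
\be
R=\cot\frac\theta2,\qquad s=\sin\frac\theta2,\qquad e\propto m_1-m_2,\qquad u\propto m_1+m_2 .
\ee
Let $G_{MN}(m_1,m_2)$ be the traceless part of $\br T_{MN}D(m_1)D(m_2)\ke$, and write $G(v,w)=v^Mw^NG_{MN}$. At separated points $G$ is $(2s)^{-2p-2}$ times the traceless part of (\ref{state}). Hence
\begin{align}
(2s)^{2p+2}\,G(m_2,m_2)&=\alpha s^2+\beta(1-s^2)-\frac{\alpha+\beta}{p+1},\label{c1}\\
(2s)^{2p+2}\,G(m_2-m_1,m_2)&=\frac{2s^2}{p+1}\,(p\alpha-\beta).\label{c2}
\end{align}

Consider the kernel
\be\label{k}
k^{MN}=(1-m_1\cdot m_2)\,m_2^Mm_2^N+p\,(m_2-m_1)^{(M}m_2^{N)} .
\ee
It has three useful properties. First, since $1-m_1\cdot m_2=2s^2$, equations (\ref{c1}) and (\ref{c2}) give
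\be\label{kG}
k^{MN}G_{MN}=-\frac{\beta s^2-\alpha\,(p-1+s^2)}{2^{2p+1}s^{2p}},
\ee
which contains exactly the integrand of (\ref{FR}). Second, $k$ is an affine function of $m_1$. The affine functions on $S^p$ are the profiles $f_\xi$ of the broken generators, so (\ref{ward2}) applies to it. Third, its symmetrization in $m_1\leftrightarrow m_2$ is
\be\label{ksym}
\tfrac12(1-m_1\cdot m_2)\big(m_1^Mm_1^N+m_2^Mm_2^N\big)+\tfrac p2(m_1-m_2)^M(m_1-m_2)^N ,
\ee
which vanishes to second order at $m_1=m_2$.

We define the distributional pairing
\be
\CK[G]=-\frac{2^{p+1}}p\int d^pm_1\,k^{MN}G_{MN}.
\ee
By rotation invariance it is independent of $m_2$. We may therefore average over $m_2$ and, as $G$ is symmetric, replace $k$ by (\ref{ksym}). The measures are related by stereographic projection, $d^pR=(2s^2)^{-p}d^pm_1$. Comparing (\ref{FR}) with (\ref{kG}) gives
\be\label{FK}
\CF=\CK[G],
\ee
provided the integrals converge and contact terms do not contribute.

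To evaluate $\CK$ we use embedding coordinates. A point of $H^{p+1}$ is a vector $X\in\mathbb R^{p+1,1}$ with $X^2=-1$, and a defect point is a null vector $P$. We contract tensors with a vector $Z$ obeying $Z\cdot X=Z^2=0$. The profiles of the broken generators are $W\cdot P$, with $W$ a constant vector. Define
\be
\sigma=-2X\cdot P_2,\qquad \zeta=\frac{Z\cdot P_2}{-X\cdot P_2},\qquad \omega=\frac{W\cdot P_2}{-X\cdot P_2}.
\ee
For any covariant distribution $G$, symmetry and linearity in $W$ imply
\be\label{g}
\int d^pP_1\,(W\cdot P_1)\,G(Z,Z)=\sigma^{-p-1}\big[g_1\,\zeta^2\,W\cdot X+g_2\,\zeta^2\omega+g_3\,\zeta\,W\cdot Z\big],
\ee
with constants $g_1,g_2,g_3$. The three moments that make up $\CK$ follow from this and are listed in (\ref{moments}). They combine to
\be\label{Kg}
\CK[G]=\frac{p+2}2\,g_3-g_1 .
\ee

\subsection{Coincident points}\label{contact}

We now establish (\ref{FK}) in general. By (ii), $G$ is a sum over conformal families near $m_1=m_2$. Odd spins are absent from the product of two identical operators, and spins above two have no overlap with a rank-two tensor on $H^{p+1}$. Operators of dimension zero contribute only to the trace. This leaves scalars of positive dimension and spin-two primaries.

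A family of dimension $\hat\Delta$ contributes $O(\theta^{\hat\Delta-2p-2})$ to $G$, so that $\alpha,\beta=O(R^{-\hat\Delta})$. Its contact terms contain at most $p+2-\hat\Delta$ derivatives of a delta function. If $\hat\Delta>p$, the integral (\ref{Fdef}) converges absolutely, and the double zero of (\ref{ksym}) annihilates the contact terms. Every spin-two primary has $\hat\Delta>p$, by the unitarity bound and (ii).

There remain finitely many scalars with $0<\hat\Delta\le p$. For each of them,
\be
\br T(X,Z)\hat O(P)\ke\propto\zeta^2\sigma^{-\hat\Delta}\propto(Z\cdot\nabla)^2\sigma^{-\hat\Delta}.
\ee
Their total contribution to $G$, contact terms included, is therefore $(Z\cdot\nabla)^2\Phi$, where $\Phi(X,P_1,P_2)$ is a covariant scalar distribution. Multiply $\Phi$ by a smooth function of the invariant $s^2$ that equals one near $s=0$ and zero near $s=1$. This preserves covariance and removes any singularity at $R=0$. The difference $G'=G-(Z\cdot\nabla)^2\Phi$ contains only dimensions above $p$ near the diagonal, so (\ref{FK}) holds for $G'$.

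The subtraction changes neither side of (\ref{FK}). On the left, it changes $T_{kk}$ by the second $\lambda$-derivative of a function that decays as a power of $R$. This integrates to zero on each geodesic. On the right, covariance gives
\be
\int d^pP_1\,(W\cdot P_1)\,\Phi=\sigma^{-p-1}(\phi_1\,W\cdot X+\phi_2\,\omega)
\ee
for some constants $\phi_1,\phi_2$. Differentiating twice along $X+\lambda Z$ yields the form (\ref{g}) with
\be
g_1=(p+1)(p+2)\phi_1,\qquad g_2=(p+2)(p+3)\phi_2,\qquad g_3=2(p+1)\phi_1 .
\ee
For these values (\ref{Kg}) vanishes. Thus (\ref{FK}) holds for $G$ itself, with the $\lambda$ integral in (\ref{Fdef}) performed first.

\subsection{The bounds}

By (\ref{ward2}), the left side of (\ref{g}) is the variation of (\ref{TD}) under a broken generator. The variation is computed in the appendix. With $\cos\vartheta=\epsilon\cdot n$, the two coefficients that we need are
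\be\label{gvalues}
g_1=b_1\big[(p+3-d)\cos^2\vartheta+\sin^2\vartheta\big],\qquad
g_3=2b_1\cos^2\vartheta+b_3\sin^2\vartheta .
\ee
Combining (\ref{FK}), (\ref{Kg}), (\ref{gvalues}) and (\ref{bs}) gives
\be\label{flux1}
\CF(n)=\frac{(p+1)(p+2)}J\Big[(d-1)\kappa\cos^2\vartheta+(A-\kappa)\sin^2\vartheta\Big].
\ee
By (\ref{CD}), this can also be written as
\be\label{flux2}
\CF(n)=\frac{p+1}{S_q}\Big[C_D+\frac dp\,(C_D-C_*)\big(q\cos^2\vartheta-1\big)\Big].
\ee
The ANEC was not used in deriving this sum rule. It shows that $C_D=C_*$ holds exactly when the flux is isotropic in the transverse directions.

We now impose $\CF\ge0$. Since $q\ge2$, we can take $n$ either parallel or orthogonal to $\epsilon$. The two choices give
\be\label{kappabound}
0\le\kappa\le\frac{d\,h}{q-1},
\ee
which by (\ref{CD}) is (\ref{main}). In particular $h\ge0$, and $h$ vanishes if and only if $C_D$ does. Equation (\ref{kappabound}) also bounds the local term (\ref{local}) and every component of the nonlocal tensor (\ref{N}) in terms of $h$.

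We record three special cases, all under assumptions (i)--(iii).

\emph{Line operators.} In $d=3$, the case studied in \cite{HHL}, we have $C_*=24h$ and
\be
18\,h\le C_D\le36\,h .
\ee
In $d=4$ we have $C_*=36h$. The Bremsstrahlung function $B=C_D/12$ \cite{CHMS} then obeys $\frac83h\le B\le4h$.

\emph{Surface anomalies.} For $p=2$, the two type-B Weyl anomaly coefficients are $d_1=\frac{3\pi^2}4C_D$ and $d_2=6\pi S_{d-2}\frac{d-1}{d-3}h$, in the conventions of \cite{DSW}. The second equals $\frac{3\pi^2}4C_*$, so for $d\ge4$
\be
\frac{d(d-3)}{(d-1)(d-2)}\,d_2\le d_1\le\frac d{d-2}\,d_2 .
\ee

\emph{R\'enyi entropy.} For integer index $N\ge2$, the twist operator is a codimension-two defect in the $N$-fold tensor product theory. It has $h=h_N/2\pi$, where $h_N$ is its conformal weight. The equality conjectured in \cite{BMMS} is $C_D=C_*$, and although false it holds up to universal factors:
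\be
\frac d{2(d-1)}\le\frac{C_D}{C_*}\le\frac d2 .
\ee
Ref.~\cite{BMMS} identifies this ratio with $\pi(N-1)\sigma_N/h_N$ in $d=3$, where $\sigma_N$ is the coefficient of an almost smooth corner. In $d=4$ it is the ratio $f_b/f_c$ of the coefficients of the extrinsic curvature and Weyl terms in the entropy. Therefore
\be
\frac34\le\frac{\pi(N-1)\sigma_N}{h_N}\le\frac32,\qquad\qquad \frac23\le\frac{f_b(N)}{f_c(N)}\le2 .
\ee

\section{Checking the result}\label{checks}

\subsection{Total energy}

The geodesics in (\ref{Fdef}) rule a null plane of AdS. A Killing vector equal to $\p_t$ plus a boost restricts on this plane to $\sqrt{1+L^2}$ times the tangent vector, and the area element is $d^{p-1}L/\sqrt{1+L^2}$. So $\int d\Omega\,\CF$ is the expectation value of the corresponding charge. The boost has zero expectation value in a primary state, and the answer must be $(p+1)C_D$. This agrees with (\ref{flux2}) for all $p$ and $q$. We did not use this fact above, so it checks both the sign and the normalization of the sum rule.

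\subsection{Free fields saturate the bounds}

Let $q=p+2$, so that $d=2(q-1)$ and $S_qJ=S_d$. The massless propagator is $\mathcal G=1/(2pS_d|x|^{2p})$, and (\ref{Cstar}) becomes $C_*=2q(d-1)S_q^2h/(dS_d)$.

Take first the operator $\exp(g\int\phi)$ for a conformal scalar. Its displacement operator is $-g\p_i\phi$, and it produces the field $|\p\phi|=g/(S_qr^{q-1})$. The improved stress tensor has $T_{ab}=-\delta_{ab}(\p\phi)^2/2(d-1)$. Thus
\be
C_D=\frac{g^2}{S_d},\qquad h=\frac{g^2}{2(d-1)S_q^2},\qquad \frac{C_D}{C_*}=\frac dq .
\ee

Take next $\exp(ig\int\mathcal B)$ for a free $p$-form gauge field. Up to a sign, its displacement operator is $ig\,(d\mathcal B)_{i1\cdots p}$, with two-point function $g^2(\p_i\p_j+\delta_{ij}\p_\parallel^2)\mathcal G$. The energy density is $E^2/2$ with $E=g/(S_qr^{q-1})$. Thus
\be
C_D=\frac{(q-1)g^2}{S_d},\qquad h=\frac{g^2}{2S_q^2},\qquad \frac{C_D}{C_*}=\frac{d(q-1)}{q(d-1)} .
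\ee

Both ends of (\ref{main}) are attained. In the product of the two theories $h$ and $C_D$ add, so every intermediate value occurs as well. For $q=p+2$, the range of $C_D/h$ is therefore exactly the interval (\ref{main}). At $p=1$ the endpoints are the known values $B=4h$ and $B=\frac83h$ \cite{FM}.

\subsection{The holographic twist operator}

Ref.~\cite{HHL} computes the stress tensor for $p=1$, $q=2$, with transverse coordinates $(t,y)$ and deformation $f^y=e^{ikx}$, $k>0$. Its overall normalization corresponds to $h=-1/8\pi$. The terms of order $k^3$ with both indices transverse or both parallel are
\be\label{hol}
\delta T_{yy}=-\delta T_{tt}=\frac{k^3y}{4\pi r^2}f^y,\qquad \delta T_{ty}=\frac{k^3t}{4\pi r^2}f^y,\qquad \delta T_{xx}=0 .
\ee
The Fourier transform of $|x|^{-4}$ is $\pi|k|^3/6$, so these are the terms described by (\ref{nonlocal}). The vanishing of $\delta T_{xx}$ sets $\kappa=A/3$, which is the isotropic value. With $A=3h$ and $J=\pi/2$, equations (\ref{N}) and (\ref{nonlocal}) then predict
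\be
\delta T_{jl}=-\frac{2h|k|^3}r\big(n_jf_l+n_lf_j-\delta_{jl}\,n\cdot f\big).
\ee
This reproduces (\ref{hol}).

The mixed components of order $k^3$ found in \cite{HHL} are different in nature. They equal $\delta T_{xj}=(3f_j'''-n_j\,n\cdot f''')/16\pi r$, which is local, and they restore conservation along the line. The obstruction to a local OPE is thus the term in $|k|^3$, rather than the failure of conservation proposed there.

\section{Conclusion}\label{conclusion}

The leading term in the OPE of the stress tensor with a conformal defect fixes the universal nonlocal term to within a factor of $(d-1)/(q-1)$. This follows from the sum rule (\ref{flux2}) and positivity of null energy. The sum rule also explains the supersymmetric relation $C_D=C_*$ as the condition for an isotropic energy flux.

We have shown optimality only for $q=p+2$. In other cases, including lines in three dimensions, it would be interesting to find defects that approach the endpoints or to strengthen the bounds. Our argument does not cover defects that break transverse rotations, or non-integer R\'enyi indices.

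\appendix
\section{Useful identities}

\emph{Averages along the defect.} Set $r=1$, and let a bar denote the average with the normalized measure $J^{-1}(1+x^2)^{-p-1}d^px$. The variable $w=x^2/(1+x^2)$ has a beta distribution with parameters $(\frac p2,\frac p2+1)$. Since $\nu_r=2w-1$ and $\nu_a\nu_a=4w(1-w)$, we find
\be\label{averages}
\overline{\nu_r}=-\frac1{p+1},\qquad
\overline{\nu_r^2}=\frac1{p+1},\qquad
\overline{\nu_a\nu_b}=\frac{\delta_{ab}}{p+1},\qquad
\overline{x^2\nu_a\nu_a}=\frac p{p+1}.
\ee
For null $z$ this gives $\overline{\zeta}=-z_r/(p+1)$ and $\overline{\zeta^2}=-z_\perp^2/(p+1)$.

\emph{Moments on the sphere.} Put $X=(1,0)$, $P_{1,2}=(1,m_{1,2})$ and $W=(-w_0,\vec w)$. Then (\ref{g}) reads
\begin{align}
2^{p+1}\!\int d^pm_1\,(w_0+\vec w\cdot m_1)\,G_{MN}={}&\big[(g_1+g_2)w_0+g_2\,\vec w\cdot m_2\big]\Big(m_{2M}m_{2N}-\frac{\delta_{MN}}{p+1}\Big)\nonumber\\
&+g_3\Big(w_{(M}m_{2N)}-\frac{\vec w\cdot m_2}{p+1}\,\delta_{MN}\Big).
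\end{align}
Contracting indices gives
\begin{align}
I_1&\equiv2^{p+1}\!\int d^pm_1\,G(m_2,m_2)=\frac p{p+1}(g_1+g_2),\nonumber\\
I_2&\equiv2^{p+1}\!\int d^pm_1\,(m_1\cdot m_2)\,G(m_2,m_2)=\frac p{p+1}(g_2+g_3),\label{moments}\\
I_3&\equiv2^{p+1}\!\int d^pm_1\,G(m_1,m_2)=\frac p{p+1}\Big(g_2+\frac{p+3}2g_3\Big).\nonumber
\end{align}
By (\ref{k}), $-p\,\CK=(p+1)I_1-I_2-pI_3$, which is (\ref{Kg}).

\emph{Variation under a broken generator.} A bulk point is a null vector $(X,Y)\in\mathbb R^{p+1,1}\oplus\mathbb R^q$, with polarization $(Z,U)$. Let $n=Y/|Y|$ and $U_\perp=U-n(n\cdot U)$. The homogeneous form of (\ref{TD}) is
\begin{align}
\br T\,D(P)\ke&=\frac{|Y|^{p+1-d}}{(-2X\cdot P)^{p+1}}\Big[(\epsilon\cdot n)\big(b_1\zeta^2+b_2U_\perp^2\big)+b_3(\epsilon\cdot U_\perp)\,\zeta\Big],\nonumber\\
\zeta&=|Y|\,\frac{Z\cdot P}{-X\cdot P}+n\cdot U .
\end{align}
The generator with profile $f_\xi=(W\cdot P)\,\epsilon$ acts as
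\be
\delta X=-(\epsilon\cdot Y)W,\quad \delta Y=(W\cdot X)\epsilon,\quad \delta Z=-(\epsilon\cdot U)W,\quad \delta U=(W\cdot Z)\epsilon .
\ee
We evaluate the variation at $|Y|=1$ and $U=0$, where $\delta(U_\perp^2)=0$ and
\begin{align}
\delta\log|Y|&=\cos\vartheta\;W\cdot X, & \delta\log(-X\cdot P)&=\cos\vartheta\;\omega,\nonumber\\
\delta(\epsilon\cdot n)&=\sin^2\vartheta\;W\cdot X, & \delta(\epsilon\cdot U_\perp)&=\sin^2\vartheta\;W\cdot Z,\\
\delta\zeta&=\cos\vartheta\,\big[\zeta\,(W\cdot X-\omega)+W\cdot Z\big]. &&\nonumber
\end{align}
Therefore
\begin{align}
\sigma^{p+1}\,\delta\br TD\ke={}&b_1\cos^2\vartheta\,\Big[(p+3-d)\,\zeta^2\,W\cdot X-(p+3)\,\zeta^2\omega+2\zeta\,W\cdot Z\Big]\nonumber\\
&+\sin^2\vartheta\,\Big[b_1\zeta^2\,W\cdot X+b_3\,\zeta\,W\cdot Z\Big].
\end{align}
Comparison with (\ref{g}) gives (\ref{gvalues}).

\end{document}
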